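# Higher-arity distality: a regularity characterization, and collapse in NIP theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every NIP theory which is $k$-distal for some $k$ is $2$-distal, answering a question of Walker. We also prove that an arbitrary theory is $k$-distal if and only if its definable hypergraphs satisfy a definable homogeneous regularity lemma in which $k$-tuples of vertices are partitioned. For $k\ge2$, such a lemma was known only under both NIP and strong $k$-distality. Together these results show that in an NIP $k$-distal theory, hypergraphs of every arity have homogeneous decompositions coming from polynomial-size partitions of *pairs* of vertices. Without NIP the polynomial bound fails and an exponential bound holds, which settles a problem of Tong.

## 1. Introduction

Throughout, $T$ is a complete one-sorted $L$-theory with monster model $U$. Tuples are finite and parameter sets are small.

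Walker [W] generalized Simon's distality [S1] as follows. Let $I_0+\dots+I_{k+1}$ be an indiscernible sequence divided at $k+1$ Dedekind cuts, that is, cuts with no immediate predecessor or successor. The theory is **$k$-distal** if, for every such sequence and all $b_1,\dots,b_{k+1}$, the following holds: if inserting any $k$ of the $b_j$, each at the $j$-th cut, leaves the sequence indiscernible, then so does inserting all of them.

The least such $k$, or $\omega$ if there is none, is the *distality rank* of $T$. Rank $1$ is distality. Walker also defined *strong $k$-distality*, which implies $k$-distality.

### 1.1. Previous results

**The hierarchy.** Every rank occurs in some theory. Walker asked whether an NIP theory can have finite rank greater than $2$ [W, Question 5.2]. He ruled this out for superstable theories, and Tong [T1] ruled it out for stable theories. In contrast, Chernikov and Westhead [CW] showed that the strong hierarchy does not collapse, even among superstable theories. They also showed that a $2$-distal superstable theory need not be strongly $k$-distal for any $k$.

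**Regularity.** Chernikov and Starchenko [CS] proved that hypergraphs definable in distal structures have polynomial-size vertex partitions in which almost all boxes are complete or empty. Walker proposed, as a long-term goal, to use $k$-distality to obtain a homogeneous version of the Chernikov–Towsner hypergraph regularity lemma [CT].

The best results so far are those of Chernikov and Westhead [CW] and Tong [T2]. For theories that are **both NIP and strongly $k$-distal**, they decompose $(k+1)$-ary relations using partitions of $k$-tuples. Tong obtains polynomial bounds and uniform definability, using his *$k$-strong honest definitions*. He asks what remains true without NIP [T2, Problem 5.16].

### 1.2. New results

**Theorem A.** *If $T$ is NIP and $k$-distal for some $k$, then $T$ is $2$-distal. Thus the distality rank of an NIP theory is $1$, $2$ or $\omega$.*

For example, quantifier elimination in a relational language of bounded arity implies finite distality rank [W]. So every NIP structure that is homogeneous in a finite relational language is $2$-distal.

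To state the regularity results, let $x=(x_1,\dots,x_n)$, where the $x_i$ are tuples of variables, and write $x_S=(x_i)_{i\in S}$.

- A **$k$-partition of size at most $K$** consists of a partition $\mathcal P_S$ of $U^{x_S}$ into at most $K$ parts, for each $k$-element set $S\subseteq[n]$.
- Its **cells** are the nonempty sets $\{a: a_S\in P_S\text{ for all }S\}$, where $P_S\in\mathcal P_S$.
- A set is **$\varphi$-homogeneous** if $\varphi(x)$ has constant truth value on it.
- The **defect** of a $k$-partition, for $\varphi$ and a given measure, is the total measure of the cells that are not $\varphi$-homogeneous.
- A **$k$-scheme** is a finite set $\Delta$ of $L$-formulas $\gamma(x_S;y)$ with $|S|=k$. For finite $A\subseteq U$, the $k$-partition $\mathcal P(\Delta,A)$ classifies each $x_S$ by the truth values of these formulas with parameters in $A$.

When a set of tuples is used as a parameter set, we mean the set of their coordinates. All measures are probability measures, and $0<\delta\le1$.

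**Theorem B.** *For any theory $T$ and any $k\ge1$, the following are equivalent.*

1. *$T$ is $k$-distal.*
2. *For every $n>k$ and $\varphi(x_1,\dots,x_n)\in L$ there are a $k$-scheme $\Delta$ and a constant $C$ with the following property. For all finitely supported measures $\mu_i$ on $U^{x_i}$ and all $\delta$, there is a set $A$ of at most $C\delta^{-C}$ parameters from their supports such that $\mathcal P(\Delta,A)$ has defect at most $\delta$ for $\mu_1\times\dots\times\mu_n$.*
3. *For every $\varphi(x_1,\dots,x_{k+1})\in L$ there are a $k$-scheme $\Delta$, an integer $m$ and $\alpha>0$ with the following property. For all finitely supported measures $\mu_i$, there is a set $A$ of at most $m$ parameters from their supports such that $\mathcal P(\Delta,A)$ has a $\varphi$-homogeneous cell of product measure at least $\alpha$.*

*The partition in (2) has size at most $2^{\operatorname{poly}(1/\delta)}$. If $T$ is NIP, the equivalence also holds when the parameters are allowed to lie anywhere in $U$.*

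The result is uniform in parameters. For $\varphi(x;e)$, treat $e$ as part of $x_n$ and multiply $\mu_n$ by the point mass at $e$. The same remark applies to the next theorem.

**Theorem C.** *Let $T$ be NIP and $k$-distal for some $k$, and let $\varphi(x_1,\dots,x_n)\in L$ with $n\ge3$. The polynomials below depend only on $\varphi$ and $T$.*

*(a) There is a $2$-scheme $\Delta$ with the following property. For all $\delta$ and all Keisler measures $\mu_i(x_i)$ generically stable over a model $M$, there is $A\subseteq M$ such that $\mathcal P(\Delta,A)$ has defect at most $\delta$ for $\mu_1\otimes\dots\otimes\mu_n$. Both $|A|$ and the size of the partition are at most $\operatorname{poly}(1/\delta)$.*

*(b) For all $\delta$ and all finitely supported $\mu_i$, there are definable partitions $\mathcal Q_i$ of $U^{x_i}$ into $\operatorname{poly}(1/\delta)$ parts, and definable graphs $G_{ij}$ with $(\mu_i\times\mu_j)(G_{ij})\le\delta$, with the following property. For all boxes $Q=Q_1\times\dots\times Q_n$ with $Q_i\in\mathcal Q_i$, outside a family of total measure at most $\delta$, the set*
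$$\{a\in Q:(a_i,a_j)\notin G_{ij}\text{ for all }i<j\}$$
*is $\varphi$-homogeneous.*

So, for products of generically stable measures in NIP strongly $k$-distal theories, the partitions of $k$-tuples in [CW, T2] can always be replaced by partitions of pairs. More generally, an NIP theory has a definable homogeneous regularity lemma using vertices, or has one using pairs, or has none using $k$-tuples for any fixed $k$.

**Theorem D.** *(a) In any theory, suppose $\varphi(x_1,\dots,x_k;y)$ has a $k$-strong honest definition. Then there is a $k$-scheme $\Delta$ such that, for all $\delta$ and all finitely supported $\mu(x_1,\dots,x_k)$ and $\nu(y)$, some $\mathcal P(\Delta,A)$ of size at most $2^{\operatorname{poly}(1/\delta)}$ has defect at most $\delta$ for $\mu\times\nu$.*

*(b) Some ternary formula with a $2$-strong honest definition requires $2$-partitions of size at least $2^{1/(8\delta)}$, for a sequence of $\delta$ tending to $0$.*

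*(c) Let $\varepsilon(\delta)\to0$ as $\delta\to 0$. Some ternary formula in a $2$-distal theory requires $2$-partitions of size at least $2^{\delta^{-\varepsilon(\delta)}}$, for a sequence of $\delta$ tending to $0$.*

The lower bounds use products of uniform measures on finite sets, and they apply to non-definable partitions too. Parts (a) and (b) answer both questions of [T2, Problem 5.16]. We do not know whether a single $k$-distal theory can require size $2^{\delta^{-c}}$ with a fixed $c>0$.

**Corollary E.** *No theory of finite distality rank defines an infinite field of positive characteristic. In particular, for $p>0$, $\mathrm{ACF}_p$ has no $k$-distal expansion for any $k$.*

This was known for NIP strongly $k$-distal theories [CW].

*Proof.* Chernikov and Westhead [CW] prove the conclusion for every theory with the $k$-strong Erdős–Hajnal property. This property says that for each definable $(k+1)$-ary relation there is $\alpha>0$ such that, for every product of finitely supported measures, some homogeneous set of the form $\bigcap_{|S|=k}\{a:a_S\in P_S\}$ has measure at least $\alpha$. Theorem B(3) supplies it. ∎

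## 2. Circuits

An **$n$-array over $D$** is a family $a=(a_{i,t})_{i\in[n],\,t\in\mathbb Q}$ whose rows are mutually indiscernible over $D$. Thus its type over $D$ is unchanged when each row is reindexed by its own increasing map. We omit $D$ when it is empty. We write $a_t$ for the column $(a_{1,t},\dots,a_{n,t})$, and $a^\circ$ for the set of entries outside column $0$.

We use a standard consequence of Ramsey's theorem and compactness. If a consistent set of conditions on $(a_{i,t})$ over $D$ is preserved by such reindexings, then it is realized by an array over $D$.

For $b=(b_1,\dots,b_n)$ and $S\subseteq[n]$, let $a[b,S]$ be obtained from $a$ by replacing $a_{i,0}$ with $b_i$ for each $i\in S$.

**Definition.** An **$n$-circuit** is a pair $(a,b)$, where $a$ is an $n$-array, such that $a[b,S]\equiv a$ for every $S\subsetneq[n]$, but $a[b,[n]]\not\equiv a$. An $L$-formula $\varphi$ **witnesses** it if $\models\varphi(a_0)\wedge\neg\varphi(b)$.

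If these conditions hold over a finite tuple $e$, we can *absorb* $e$ by appending it to $b_1$ and to every entry of the first row.

**Lemma 2.1.**

*(a) If there is an $n$-circuit, then there is one with a witness.*

*(b) Let $a$ be an $n$-array, and let $S$ be inclusion-minimal with $a[b,S]\not\equiv a$. Then there is an $m$-circuit for every $1\le m\le|S|$.*

*(c) Let $a$ be an $n$-array. Suppose $b_S\equiv_{a^\circ}(a_0)_S$ whenever $|S|\le k$, but $b\not\equiv_{a^\circ}a_0$. Then there is a $(k+1)$-circuit.*

*(d) $T$ is $k$-distal if and only if there is no $(k+1)$-circuit.*

*Proof.* (a) A formula distinguishing $a[b,[n]]$ from $a$ involves column $0$ and a finite tuple $e$ of other entries. Restrict to an open interval around $0$ that avoids the indices of $e$, reindex it by $\mathbb Q$ fixing $0$, and absorb $e$.

(b) Reset $b_i=a_{i,0}$ for $i\notin S$. Split $[n]$ into $m$ blocks, each meeting $S$. Within each block, concatenate the rows entry by entry, and concatenate the $b_i$.

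(c) Replace $a_0$ by a realization of an ultralimit of the types $\operatorname{tp}(a_t/a^\circ b)$ as $t\to0^+$, and call the result $\tilde a$. Then $\tilde a\equiv a$. We claim that for each $S$,
$$\tilde a[b,S]\equiv a\iff b_S\equiv_{a^\circ}(a_0)_S.$$
The forward implication is immediate. For the converse, fix a finite tuple $e$ from $a^\circ$. For small $t>0$,
$$\big(b_S,(a_t)_{[n]\setminus S}\big)\equiv_e\big((a_0)_S,(a_t)_{[n]\setminus S}\big)\equiv_e a_0,$$
and we pass to the limit. So a minimal $S$ with $\tilde a[b,S]\not\equiv\tilde a$ exists and has more than $k$ elements. Apply (b).

(d) Put $n=k+1$. Given an $n$-circuit $(a,b)$, consider the indiscernible sequence
$$d_t=(a_{1,t-1},\dots,a_{n,t-n})\qquad(t\in\mathbb Q).$$
For $j\in[n]$, let $d_j'$ be $d_j$ with its $j$-th entry replaced by $b_j$. Any $k$ of the $d_j'$ can be inserted into $(d_t)_{t\notin[n]}$ preserving indiscernibility. If all could be, the resulting sequence would have the same type as $(d_t)_{t\in\mathbb Q}$, giving $a[b,[n]]\equiv a$. So $T$ is not $k$-distal.

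Conversely, suppose $I=I_0+\dots+I_n$ and $b=(b_1,\dots,b_n)$ violate $k$-distality. A tuple exhibiting the failure of indiscernibility must contain every $b_j$. So there are a formula $\psi$, a finite tuple $e$ from $I$, and disjoint convex neighbourhoods $J_j\subseteq I$ of the cuts, avoiding $e$, such that $\psi(x,e)$ holds on $J_1\times\dots\times J_n$ and fails at $b$.

Consider the following conditions on $a$: it is an $n$-array over $e$; $\psi(a_0,e)$ holds; and $a[b,S]\equiv_e a$ for all $S\subsetneq[n]$. They are finitely satisfiable. Indeed, interpret finitely many $a_{j,t}$ increasingly in $J_j$, to the left of the cut for $t\le0$ and to its right for $t>0$. Take a realization and absorb $e$. ∎

## 3. The collapse in NIP theories

In this section $T$ is NIP. We use this only in the form that no formula with parameters alternates infinitely often along an indiscernible sequence.

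We glue many copies of a circuit along one vertex and find a larger circuit among the remaining vertices. This is also the outline of Tong's proof that $k$-triviality collapses in simple theories [T1]. That proof relies on symmetry and transitivity of forking, which we replace by two alternation arguments. The first is a form of the base change lemmas of Simon [S1] and Walker [W].

**Lemma 3.1.** *Let $D\subseteq D'$. Let $a$ be an $n$-array over $D$ whose sequence of columns is $D'$-indiscernible. Suppose $a[b,S]\equiv_D a$ for all $S\subsetneq[n]$. Then there is $b'\equiv_{Da}b$ such that $a[b',S]\equiv_{D'}a$ for all $S\subsetneq[n]$.*

*Proof.* Write $a_F$ for the tuple of columns indexed by $F$, and suppose the conclusion fails. By compactness there are a finite $F\subseteq\mathbb Q$ containing $0$, a formula $\theta\in L(D)$ with $\models\theta(b,a_F)$, and a formula $\chi\in L(D')$ with $\models\chi(a_F)$, such that
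$$\text{every $b'$ satisfying $\theta(b',a_F)$ has some $S\subsetneq[n]$ with $\models\neg\chi(a[b',S]_F)$.}\tag{$*$}$$

Choose translates $F_j=F+t_j$ with $F_1<F_2<\cdots$. Statement $(*)$ is a first-order property of $a_F$ over $D'$. It therefore holds for each $a_{F_j}$, with the replacement made in column $t_j$.

We construct $a^{(0)}=a,a^{(1)},\dots$, all with the type of $a$ over $D$, such that $a^{(j)}$ differs from $a^{(j-1)}$ only in column $t_{2j}$ and $\chi$ fails on $a^{(j)}_{F_{2j}}$.

Given $a^{(j-1)}$, take an automorphism over $D$ sending $(a_t)_t$ to $(a^{(j-1)}_{t+t_{2j}})_t$, and let $b'$ be the image of $b$. Replacing any proper part of column $t_{2j}$ of $a^{(j-1)}$ by the corresponding part of $b'$ preserves the type over $D$. Also $\theta(b',a_{F_{2j}})$ holds, since the columns in $F_{2j}$ have not yet been changed. Make the replacement supplied by $(*)$ to obtain $a^{(j)}$.

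The limit family $a^{(\infty)}$ has the type of $a$ over $D$. So $(a^{(\infty)}_{F_j})_{j\ge1}$ is indiscernible. But $\chi$ holds on its $j$-th term exactly when $j$ is odd, contradicting NIP. ∎

**Proposition 3.2.** *If there is an $(n+1)$-circuit, where $n\ge1$, then there is an $mn$-circuit for some $m\ge2$.*

*Proof.* Take an $(n+1)$-circuit witnessed by $\varphi$. Let $a^*$ consist of the first $n$ rows of its array, and write its replacement tuple as $(b^*,c)$, where $c$ belongs to the last row. Put $\theta(x)=\varphi(x,c)$. The definition of a circuit gives:

- $a^*$ is an array over $c$, and $\theta$ holds of all its columns;
- $\neg\theta(b^*)$ holds, and $a^*[b^*,[n]]\equiv a^*$;
- $a^*[b^*,S]\equiv_c a^*$ for all $S\subsetneq[n]$.

Let $p=\operatorname{tp}(a^*/c)$.

For families $(a_{i,t})$ and $(b_{i,t})$ and a set of positions $W\subseteq[n]\times\mathbb Q$, let $a^W$ be the family that uses $b$ at the positions in $W$ and $a$ elsewhere. Call $W$ *thin* if it contains no full column $[n]\times\{t\}$.

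**Step 1.** *There is a $c$-indiscernible sequence $(a_t,b_t)_{t\in\mathbb Q}$ such that $a\models p$ and*

1. *$\neg\theta(b_t)$ holds for every $t$;*
2. *$a^{[n]\times\{t\}}\equiv a$ for every $t$;*
3. *$a^W\equiv_c a$ for every finite thin $W$.*

We first show, by induction on $N$, that there are $a\models p$ and columns $b_1,\dots,b_N$ satisfying (1)–(3) for replacements in columns $1,\dots,N$. For $N=0$ take $a=a^*$. Given the data for $N$, put
$$D=\{c\}\cup\{a_t:t\le N\},\qquad D'=D\cup\{b_1,\dots,b_N\}.$$
Replace the tail $(a_t)_{t>N}$ by a $D'$-indiscernible sequence realizing its Ehrenfeucht–Mostowski type over $D'$. This preserves $a\models p$ and (1)–(3), because each of them asserts that certain formulas over $D'$ hold of all increasing tuples from the tail.

Since $(a_{t+N+1})_t\models p$, there is a copy $b$ of $b^*$ for column $N+1$. It satisfies $\neg\theta$. Replacing that whole column by $b$ preserves the type of $a$ over $\varnothing$, and replacing a proper part preserves the type over $c$.

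Apply Lemma 3.1 to the tail, which is an array over $D$, with $N+1$ in the role of $0$. We obtain $b_{N+1}\equiv_{ca}b$ such that replacing any proper part of column $N+1$ by that part of $b_{N+1}$ preserves the type of the tail over $D'$. Conditions (1) and (2) hold for $b_{N+1}$ because they hold for $b$. For thin $W\subseteq[n]\times[N+1]$, let $W'=W\cap([n]\times[N])$. All columns of $a^W$ with index at most $N$ lie in $D'$, so
$$a^W\equiv_c a^{W'}\equiv_c a.$$
This completes the induction.

It follows that the conditions $a\models p$ and (1)–(3) on $(a_t,b_t)_{t\in\mathbb Q}$ are finitely satisfiable. They are preserved by increasing reindexing, so they have a $c$-indiscernible realization. Fix one.

**Step 2.** *Let $S\subseteq[n]$, and suppose $a^{S\times F}\equiv a$ for all finite $F\subseteq\mathbb Q$. Let $v_t$ be column $t$ of $a^{S\times\{t\}}$. Then $v_t$ and $a_t$ have the same type over $\{c\}\cup\{a_s,b_s:s\ne t\}$.*

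Otherwise $\chi(a_t,e)\wedge\neg\chi(v_t,e)$ holds for some formula $\chi$ and some finite tuple $e$ from that set. By indiscernibility, the same holds for all indices in an open interval around $t$. Choose $t_1<t_2<\cdots$ in this interval. By hypothesis, the sequence
$$a_{t_1},\ v_{t_2},\ a_{t_3},\ v_{t_4},\ \dots$$
has the same type as $(a_{t_j})_j$, so it is indiscernible. But $\chi(\cdot,e)$ alternates along it, contradicting NIP.

**Step 3.** The conclusion of Step 2 is false for $S=[n]$, since $\theta(a_t)\wedge\neg\theta(b_t)$ holds. Hence $a^W\not\equiv a$ for some finite $W$. Choose such a $W$ minimal under inclusion.

Suppose $W$ meets column $t$ in $S\times\{t\}$, where $\varnothing\ne S\subsetneq[n]$. By (3), Step 2 applies to $S$. Together with minimality, it gives
$$a^W\equiv a^{W\setminus(S\times\{t\})}\equiv a,$$
a contradiction. Therefore $W=[n]\times F$ for some finite $F$. By (2), $m:=|F|\ge2$.

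Cut $\mathbb Q$ at irrational points into $m$ intervals, each containing one point of $F$. Reindex each interval by $\mathbb Q$, sending that point to $0$. This cuts the rows of $a$ into the rows of an $mn$-array. By minimality of $W$, this array and $(b_{i,t})_{(i,t)\in W}$ form an $mn$-circuit. ∎

**Proof of Theorem A.** If $T$ is not $2$-distal, it has a $3$-circuit. By Proposition 3.2, a circuit of size $N\ge3$ yields one of size at least $2(N-1)>N$. So there are arbitrarily large circuits. By Lemma 2.1(b) and (d), $T$ is not $k$-distal for any $k$. ∎

## 4. The regularity lemma and its converse

Now $T$ is arbitrary. Fix $\varphi(x_1,\dots,x_n)$ with $n>k$.

Say that $a\in U^x$ is **decided by $(\Delta,A)$** if its cell in $\mathcal P(\Delta,A)$ is $\varphi$-homogeneous. This property is preserved by enlarging $\Delta$ or $A$. For fixed $\Delta$, it is a first-order condition on $a$ and a tuple of given length enumerating $A$.

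A **$t$-grid** is a family $(g_{i,j})_{i\in[n],j\in[t]}$ with $g_{i,j}\in U^{x_i}$. Repetitions are allowed. A position $(j_1,\dots,j_n)\in[t]^n$ is **$\Delta$-good** if $(g_{1,j_1},\dots,g_{n,j_n})$ is decided by $\Delta$ and the remaining entries $\{g_{i,l}:l\ne j_i\}$. Otherwise it is **bad**. A bad position remains bad in every subgrid containing it.

**Lemma 4.1.** *If $T$ is $k$-distal, then there are a $k$-scheme $\Delta$ and $t\ge2$ such that every $t$-grid has a $\Delta$-good position.*

*Proof.* Suppose not. Consider the conditions on $(a_{i,s})_{i\in[n],s\in\mathbb Q}$ saying that every position of every finite subgrid is bad for every $k$-scheme. They are finitely satisfiable by assumption, and they are preserved by reindexing the rows. So some $n$-array $a$ realizes them.

For each $\Delta$ and each finite $A\subseteq a^\circ$, the cell of $a_0$ in $\mathcal P(\Delta,A)$ contains a tuple with the opposite truth value of $\varphi$. By compactness there is such a tuple $b$ with $b_S\equiv_{a^\circ}(a_0)_S$ for all $|S|=k$. Lemma 2.1(c) gives a $(k+1)$-circuit, contradicting Lemma 2.1(d). ∎

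We use the following theorem of Erdős [E].

**Fact 4.2.** *For $n,t\ge2$ there is $C_0$ with the following property. If $H\subseteq[m]^n$ contains no product of $n$ sets of size $t$, then $|H|\le C_0m^{n-\eta}$, where $\eta=t^{1-n}$.*

We combine it with a leave-one-out argument of the kind used in learning theory [HLW]. Erdős's theorem plays a related role in the higher-arity Sauer–Shelah lemma [CPT].

**Proof of Theorem B.**

**(1)⇒(2).** Take $\Delta$ and $t$ from Lemma 4.1. Form an $m$-grid by sampling all entries independently, with $g_{i,j}$ distributed according to $\mu_i$.

The set of bad positions contains no product of $n$ sets of size $t$, since this would give a $t$-grid with no good position. By Fact 4.2, there are always at most $C_0m^{n-\eta}$ bad positions. The distribution of the grid is invariant under permuting each row separately, so every position has the same probability of being bad. Thus
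$$\Pr[(m,\dots,m)\text{ is bad}]\le C_0m^{-\eta}.$$

Let $A$ consist of the first $m-1$ columns. The last column is independent of $A$ and has distribution $\mu_1\times\dots\times\mu_n$. So the displayed probability is exactly the expected defect of $\mathcal P(\Delta,A)$. Taking $m=\lceil(C_0/\delta)^{1/\eta}\rceil$ proves (2).

There are only $\operatorname{poly}(|A|)$ instances of formulas of $\Delta$ over $A$, so the partition has size at most $2^{\operatorname{poly}(1/\delta)}$.

**(2)⇒(3).** Take $\delta=1/2$. A bounded number of homogeneous cells then has total measure at least $1/2$.

**(3)⇒(1).** Put $n=k+1$, and suppose $(a,b)$ is an $n$-circuit witnessed by $\varphi$. Take $\Delta,m,\alpha$ from (3). Let $\mu_i$ be the distribution of $a_{i,j}$ for uniform $j\in[N]$, where $N>m/\alpha$. We obtain a set $A$ and a homogeneous cell $Z$ of measure at least $\alpha$.

Choose at most $m$ entries of $a$ whose coordinates cover $A$. At most an $m/N$ fraction of the positions in $[N]^n$ use one of them. So some position $(j_1,\dots,j_n)$ uses none of them and has $u=(a_{i,j_i})_i\in Z$.

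Take an automorphism sending $a_{i,t}$ to $a_{i,t+j_i}$ for all $i$ and $t$, and let $b'$ be the image of $b$. Then $b'_S\equiv_A u_S$ for all $|S|=k$, so $b'\in Z$. But $\varphi(u)\wedge\neg\varphi(b')$ holds, a contradiction.

**Arbitrary parameters under NIP.** It remains to deduce (1) when $T$ is NIP and (3) holds with arbitrary $A$. Suppose again that $(a,b)$ is an $n$-circuit witnessed by $\varphi$, and use the same measures.

For each $t$, Fact 4.2 shows that for large $N$ the homogeneous cell contains all transversals of some $t$-subgrid of $a$. By compactness and Ramsey's theorem, there are an $m$-tuple $e$ and an array $a'\equiv a$ over $e$ all of whose transversals are decided by $(\Delta,e)$. After applying an automorphism, we may assume $a'=a$.

Lemma 3.1, with $D=\varnothing$ and $D'=e$, gives $b'\equiv_a b$ with $b'_S\equiv_e(a_0)_S$ for all $|S|=k$. So $b'$ lies in the cell of $a_0$ and has the opposite truth value of $\varphi$. This contradicts the fact that $a_0$ is decided. ∎

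## 5. Pairs suffice in NIP theories

We use the following standard facts about NIP theories [S2, Chapters 6 and 7].

- For a fixed finite set of formulas, the number of types over a finite set $A$ is at most polynomial in $|A|$ (Sauer–Shelah).
- Let $\mu(x)$ be generically stable over $M$. For each $\psi(x;y)$ and $\varepsilon>0$, some average of $\operatorname{poly}_\psi(1/\varepsilon)$ point masses in $M$ agrees with $\mu$ to within $\varepsilon$ on all instances of $\psi$. We call this an $\varepsilon$-approximation.
- Finitely supported measures are generically stable, and a product of generically stable measures does not depend on the order of the factors.

**Proof of Theorem C(a).** By Theorem A, $T$ is $2$-distal. Take $\Delta$ from Theorem B(2) with $k=2$, and let $m=\operatorname{poly}(1/\delta)$ be the bound on $|A|$ for defect $\delta/2$. Let $\beta(x;z)$, with $|z|=m$, say that $x$ is not decided by $(\Delta,z)$.

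For each $i$, choose a $\delta/(2n)$-approximation $\mu_i'$ to $\mu_i$ for $\beta$, treating $x_i$ as the object variable. Replacing the factors one at a time shows that $\bigotimes\mu_i$ and $\bigotimes\mu_i'$ differ by at most $\delta/2$ on every $\beta(x;e)$.

Apply Theorem B(2) to the $\mu_i'$ with $\delta/2$. The resulting $A\subseteq M$ gives defect at most $\delta$ for $\bigotimes\mu_i$. The size of the partition is polynomial by Sauer–Shelah. ∎

**Proof of Theorem C(b).** We apply the regularity argument for graphs of bounded VC-dimension (compare [LS]) to all the partitions of pairs at once.

Take $\mathcal P(\Delta,A)$ from (a), with defect at most $\delta/2$. Let $\ell=\operatorname{poly}(1/\delta)\ge1$ bound the number of instances of $\Delta$ over $A$, and put $\varepsilon=\delta/(2n^2\ell)$.

For each $\gamma(x_i,x_j;y)\in\Delta$, choose an $\varepsilon$-approximation to $\mu_j$ for the formula
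$$\neg\big(\gamma(x_i,x_j;y)\leftrightarrow\gamma(x_i',x_j;y)\big).$$
Do the same with $i$ and $j$ exchanged. Let $\mathcal Q_i$ classify $x_i$ by the truth values of all $\gamma(x_i,v;e)$, where $\gamma\in\Delta$ involves $x_i$, the point $v$ lies in the corresponding approximation, and $e$ comes from $A$. By Sauer–Shelah, $|\mathcal Q_i|\le\operatorname{poly}(1/\delta)$.

If $u,u'$ lie in the same part of $\mathcal Q_i$, then for each instance over $A$, the sets $\gamma(u,x_j;e)$ and $\gamma(u',x_j;e)$ differ in $\mu_j$-measure at most $\varepsilon$. The symmetric statement holds for $\mathcal Q_j$.

Sample $(u,v)$ from $\mu_i\times\mu_j$, and resample $(u',v')$ independently within the same rectangle of $\mathcal Q_i\times\mathcal Q_j$. Comparing both pairs with $(u',v)$ shows that each instance distinguishes them with probability at most $2\varepsilon$. So they lie in different parts of $\mathcal P_{\{i,j\}}$ with probability at most $2\varepsilon\ell$.

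In each rectangle choose a part of $\mathcal P_{\{i,j\}}$ of largest measure within that rectangle, and put all pairs outside the chosen part into $G_{ij}$. For any probability vector $(p_r)$ we have $1-\max_r p_r\le1-\sum_r p_r^2$. Hence $(\mu_i\times\mu_j)(G_{ij})\le2\varepsilon\ell\le\delta$.

The tuples of a box that avoid all the $G_{ij}$ lie in a single cell of $\mathcal P(\Delta,A)$. If they do not form a homogeneous set, the whole box is covered by non-homogeneous cells and by tuples having a pair in some $G_{ij}$. The total measure of such boxes is therefore at most
$$\delta/2+\binom n2\,2\varepsilon\ell\le\delta.\qquad∎$$

## 6. Bounds without NIP

We recall Tong's definition [T2], writing $x=(x_1,\dots,x_k)$. A **$k$-strong honest definition** for $\varphi(x;y)$ is a formula
$$\Psi(x,y,z)=\psi_{k+1}(x,z)\wedge\bigwedge_{i=1}^k\psi_i(x_{[k]\setminus\{i\}},y,z)$$
for which there is $N$ with the following property. For every $a$ and every finite $B$ with $|B|\ge2$, there are tuples $c_1,\dots,c_N$ from $B$ such that, for each $b\in B^y$, some $j$ satisfies
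$$a\models\Psi(x,b,c_j)\quad\text{and}\quad\Psi(x,b,c_j)\vdash\varphi(x;b)\leftrightarrow\varphi(a;b).$$
Finitely many alternative formulas $\Psi$ can be coded into one, using equalities between additional parameters from $B$.

**Proof of Theorem D(a).** Let $\Delta$ consist of the $\psi_i$ and the two formulas $\forall x\,(\Psi(x,y,z)\to\pm\varphi(x;y))$. For every $a$ and $B$ as above, there is $B_0\subseteq B$ of size at most $s=N|z|$ such that $(\Delta,B_0)$ decides $(a,b)$ for all $b\in B^y$.

Sample $a$ from $\mu$ and $b_1,\dots,b_m$ from $\nu$, independently. Let $B$ consist of the coordinates of the $b_j$ and two fixed elements. The set $B_0$ is covered by the fixed elements and at most $s$ of the $b_j$. So for all but at most $s$ indices $j$, the tuple $(a,b_j)$ is decided over the fixed elements and $\{b_l:l\neq j\}$.

By symmetry, the expected defect over the fixed elements and $b_1,\dots,b_{m-1}$ is at most $s/m$. Take $m=\lceil s/\delta\rceil$. ∎

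Both lower bounds come from the following lemma.

**Lemma 6.1.** *Let $(Y,Z,E)$ be a $d$-regular bipartite graph with $|Y|=|Z|=m$. Let $R$ be a ternary relation and $X$ a set such that $x\mapsto(R(x,y,z))_{yz\in E}$ is a bijection $X\to\{0,1\}^E$. For the uniform measure on $X\times Y\times Z$, every $2$-partition of defect at most $d/(2m)$ for $R$ has size $K\ge2^{d/4}$.*

*Proof.* Let $\kappa(x)$ list the parts containing $(x,y)$ for $y\in Y$ and the parts containing $(x,z)$ for $z\in Z$. It takes at most $K^{2m}$ values. For each edge $yz$, it determines the cell of $(x,y,z)$, and hence determines $R(x,y,z)$ when that cell is homogeneous.

For uniform $x\in X$, the expected number of edges whose cell is not homogeneous is at most $\frac d{2m}m^2=dm/2$. Taking binary entropy,
$$dm=H(x)=H(\kappa(x))+H(x\mid\kappa(x))\le2m\log_2K+dm/2.\qquad∎$$

**Proof of Theorem D(b).** Take the disjoint union of the incidence graphs of the projective planes over the finite fields $\mathbb F_q$, with symmetric edge relation $E$. For each $q$, add a set $X_q$ coding all subsets of the edges of the corresponding graph. Let $R(x,y,z)$ say that $yz$ is an edge in the subset coded by $x$.

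Here $d=q+1$ and $m=q^2+q+1\le d^2$. With $\delta=d/(2m)$, which tends to $0$, Lemma 6.1 gives $K\ge2^{d/4}\ge2^{1/(8\delta)}$.

It remains to see that $R(x,y;z)$ has a $2$-strong honest definition. Fix $(x_0,y_0)$ and a finite set $B$. Distinct vertices have at most one common neighbour. So if $y_0$ has distinct neighbours $c_1,c_2\in B$, then for every $b\in B$ we can use
$$E(y,c_1)\wedge E(y,c_2)\wedge\pm\exists y'\big(E(y',c_1)\wedge E(y',c_2)\wedge R(x,y',z)\big)$$
with the appropriate sign. Otherwise, use $\neg E(y,z)$ when $b$ is not adjacent to $y_0$, and use $\pm R(x,y,c)$ when $b=c$ is the unique neighbour of $y_0$ in $B$. Code these five alternatives into one formula. ∎

**Proof of Theorem D(c).**

*The structure.* For each $g\ge6$, choose $d_g\ge4^{2g}$ so large that $\varepsilon(\delta)\le1/(2g)$ whenever $\delta\le1/d_g$. By Erdős and Sachs [ES], there is a $d_g$-regular graph of girth at least $g$ on at most $d_g^{\,g}$ vertices. Let $G_g$ be a component of its bipartite double cover. It is $d_g$-regular, has girth at least $g$, and has sides of equal size $m_g$, where $d_g(d_g-1)<m_g\le d_g^{\,g}$.

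Take the disjoint union of the $G_g$ and name all its vertices by constants. At each vertex, attach a rooted tree in which every node has $\aleph_0$ children. Let $E$ be the resulting edge relation. Add a countably infinite set $X$, named by a predicate. For each $x\in X$ and each unordered edge $yz$, decide $R(x,y,z)$ by an independent fair coin. Let $R$ be false elsewhere. Almost surely:

- (α) every $R$-pattern on a finite set of edges is realized by infinitely many elements of $X$;
- (β) at each vertex, every $R$-pattern on a finite subset of $X$ is realized by infinitely many edges.

Fix such a structure, and let $T$ be its theory.

*The lower bound.* By (α), Lemma 6.1 applies to $G_g$. For $\delta_g=d_g/(2m_g)$ we have $d_g^{-g}\le\delta_g\le1/d_g$. Hence
$$\log_2K\ge d_g/4\ge\delta_g^{-1/g}/4\ge\delta_g^{-1/(2g)}\ge\delta_g^{-\varepsilon(\delta_g)}.$$
It remains to show that $T$ is $2$-distal.

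*Types.* There are finitely many cycles of each length, all on named vertices. So every cycle in $U$ lies in some $G_g$, and contracting each $G_g$ to a point gives a forest $\mathcal F$.

Call a set *closed* if it contains the constants and meets each component of the graph in a connected or empty set. The smallest closed superset $\operatorname{cl}(A)$ of $A$ is obtained by adding the constants and all connecting paths in $\mathcal F$. In particular, $\operatorname{cl}(A)\subseteq\operatorname{dcl}(A)$.

Isomorphisms $f:A\to B$ between small closed sets form a back-and-forth system:

- A new element of $X$ can be matched using (α) and saturation.
- A new vertex adjacent to $A$ has exactly one neighbour in $A$. It can be matched using (β) and saturation.
- A vertex whose component misses $A$ can be matched with any vertex whose component misses $B$. Such a vertex exists by saturation.

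These extensions keep the sets closed, and any other vertex is reached in finitely many steps. So every such isomorphism is elementary.

*No $3$-circuit.* Suppose $(a,b)$ is a $3$-circuit. Put
$$C=\operatorname{cl}(a^\circ),\qquad A_i=\operatorname{cl}(Ca_{i,0}),\qquad B_i=\operatorname{cl}(Cb_i).$$
We claim that, for $i\ne j$, no path avoiding $C$ joins a vertex of $A_i$ to a vertex of $A_j$. Paths of length zero are included.

Since $C$ is closed, each vertex of $A_i\setminus C$ is joined to a coordinate of $a_{i,0}$ by a path avoiding $C$. So a counterexample gives coordinates $u_0$ of $a_{i,0}$ and $v_0$ of $a_{j,0}$ such that the path $[u_0,v_0]$ in $\mathcal F$ avoids $C$. Let $u_1,v_1$ be the corresponding coordinates of $a_{i,1},a_{j,1}$. By mutual indiscernibility, the four distances $d(u_s,v_t)$ in $\mathcal F$ are equal. The path $[u_1,v_1]$ lies in $C$, so it is disjoint from $[u_0,v_0]$. But disjoint paths in a tree satisfy
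$$d(u_0,v_1)+d(u_1,v_0)>d(u_0,v_0)+d(u_1,v_1).$$
This contradiction proves the claim.

An element of $X$ that occurs in both $a_{i,0}$ and $a_{j,0}$ also occurs in $a_{i,1}$, so it lies in $C$. Together with the claim, this shows that $A_i\cap A_j=C$, that $A_i\cup A_j$ is closed, and that no edge joins $A_i\setminus C$ to $A_j\setminus C$. The same holds for $B_i$ and $B_j$, because $b_ib_j\equiv_Ca_{i,0}a_{j,0}$.

Let $f_i:A_i\to B_i$ be the unique elementary map over $C$ sending $a_{i,0}$ to $b_i$. These maps glue to a bijection between the closed sets $A_1\cup A_2\cup A_3$ and $B_1\cup B_2\cup B_3$, and this bijection is elementary on each $A_i\cup A_j$. Every edge of the first union lies in a single $A_i$, so every instance of $R$ there lies in some $A_i\cup A_j$. The same is true of the second union. The bijection is therefore an isomorphism of closed sets, and hence elementary.

Thus $b\equiv_{a^\circ}a_0$, contradicting the definition of a circuit. By Lemma 2.1(d), $T$ is $2$-distal. ∎
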